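\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}

\title[Shadowing without rigidity]{Shadowing without rigidity: Topologically Anosov maps of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuous surjection $f$ is topologically Anosov if the diagonal is an isolated invariant set of $f\times f$ and $f$ has the shadowing property. Whether homeomorphisms and covering maps of this kind exist on closed manifolds other than infranilmanifolds is a long-standing problem. We show that for continuous maps there is no such rigidity. If $N$ is any closed connected smooth manifold of dimension $n\ge4$, the connected sum of $N$ with four copies of $\Sp^2\times\Sp^{n-2}$ admits a mixing topologically Anosov map. In particular there are simply connected examples in every dimension $n\geq 4$. The same conclusion holds, with no connected sum, for every closed connected smooth manifold with positive first Betti number. A closed surface admits such a map if and only if its Euler characteristic is not positive.

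Our method spreads an expanding map of a branched manifold over the phase space by means of a family of lifts. The simply connected examples come from a branched surface which resolves the critical points of a rational map.
\end{abstract}

\maketitle

\section{Introduction}

Expansiveness and shadowing are two features of hyperbolic dynamics that make sense for any continuous map of a compact metric space. The first says that two different orbits cannot stay close forever, and the second that every approximate orbit stays close to a true one. A continuous surjection with both properties is called a \emph{topologically Anosov map}, or \emph{TA--map}. The notion was studied by Sakai \cite{sakai} and is the subject of the monograph of Aoki and Hiraide \cite{AH}. It includes Anosov diffeomorphisms, Anosov endomorphisms and expanding maps.

When $f$ is not invertible, expansiveness refers to full orbits, and amounts to asking that the diagonal be an isolated invariant set of $f\times f$. In this form it appears at the end of \cite[Section 2]{HRS}, where Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites propose to study expansive maps of arbitrary compact manifolds by means of the Conley index. This raises the problem of deciding which manifolds carry such maps. In the presence of shadowing, two classical results suggest that very few do. Both are due to Hiraide \cite{hir88,hir90}, and the second builds on Gromov's classification of expanding maps \cite{gromov}.

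\begin{oldtheorem}\label{teo:A}
A closed connected surface that admits a topologically Anosov homeomorphism is a torus.
\end{oldtheorem}

\begin{oldtheorem}\label{teo:B}
A positively expansive map of a closed connected manifold is conjugate to an expanding endomorphism of an infranilmanifold.
\end{oldtheorem}

Smale's problem \cite{smale}, whether every Anosov diffeomorphism lives on an infranilmanifold, points in the same direction. Even the simply connected case is unresolved; see \cite{nek} for a topological treatment under a pinching condition. The results mentioned so far all concern locally injective maps. For general TA--maps one may ask:
\begin{itemize}
\item[(i)] Can a simply connected closed manifold carry one?
\item[(ii)] Does their existence restrict the fundamental group at all?
\item[(iii)] What becomes of Theorem \ref{teo:A}?
\end{itemize}

\subsection*{Main results}
Our first theorem answers (i) and (ii). It shows that in dimension four and higher every obstruction disappears after one fixed stabilization.

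\begin{theorem}\label{teo:main}
Let $N$ be a closed connected smooth manifold of dimension $n\ge4$. Then
\[N\,\#\,4(\Sp^2\times\Sp^{n-2})\]
admits a topologically mixing TA--map.
\end{theorem}

\begin{corollary}
Let $n\ge4$. Every finitely presented group, including the trivial one, is the fundamental group of a closed $n$--manifold that admits a mixing TA--map.
\end{corollary}

\begin{proof}
The group is $\pi_1(N)$ for some closed smooth $n$--manifold $N$, and the summands in Theorem \ref{teo:main} are simply connected.
\end{proof}

Thus, for instance, the connected sum of four copies of $\Sp^2\times\Sp^2$ carries a mixing expansive map with the shadowing property. For many manifolds no stabilization is needed, whatever their dimension:

\begin{theorem}\label{teo:b1}
Every closed connected smooth manifold with positive first Betti number admits a mixing TA--map.
\end{theorem}

For surfaces this condition is also necessary, which answers (iii) for mixing maps:

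\begin{theorem}\label{teo:surfaces}
A closed connected surface $M$ admits a mixing TA--map if and only if $\chi(M)\le0$.
\end{theorem}

The natural extension of each of these maps is a mixing Smale space. Hence they have dense periodic points, positive entropy and a unique measure of maximal entropy. We are not aware of any earlier TA--map on a simply connected closed manifold of positive dimension, or on a surface of negative Euler characteristic.

These results do not settle Smale's problem. Our maps are merely continuous and are not locally injective, so the theorems say nothing about homeomorphisms or covering maps. What they show is that expansiveness, shadowing and mixing alone cannot force the conjectured conclusion. We also leave open whether spheres of dimension three or more admit TA--maps.

\subsection*{Our approach to the problem}
Suppose that $M$ fibres over a space $K$ with an expanding map $g$. A map of $M$ that covers $g$ and contracts the fibres is expansive and has shadowing. It can also be onto, because each fibre receives the images of many others. This is the mechanism behind the fat baker's transformations of Alexander and Yorke \cite{AY} and the fat solenoidal attractors of Tsujii \cite{tsujii}. We observe that no fibration is needed. It is enough that $M$ be swept out by a continuous family of lifts of $g$, and this allows the projection $M\to K$ to have singularities of saddle type. With $K$ a circle this gives Theorem \ref{teo:b1}.

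For Theorem \ref{teo:main} we need a simply connected $K$, and by Theorem \ref{teo:B} it cannot be a manifold. We use a branched surface with an expanding immersion, in the spirit of Williams \cite{williams}, Farrell and Jones \cite{FJ} and Wieler \cite{wieler}. A rational map whose critical points are strictly preperiodic expands the whole sphere, but fails to be expansive at its critical points. We repair this by attaching three discs to the sphere, which record the information lost at those points. A related use of branched charts appears in the laminations of Lyubich and Minsky \cite{LM}. The sphere and the three discs account for the four summands in the theorem. The arbitrary summand $N$ is absorbed with the help of Saeki's theorem on the elimination of definite folds \cite{saeki}.

\subsection*{Assumptions on the phase space}
Dynamical systems are defined on compact metric spaces. Manifolds are smooth, and closed ones are assumed to be connected. We write $Q=[0,1]^d$ for a cube whose dimension will be clear from the context.

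\subsection*{Structure of the paper}
Section \ref{sec:background} collects definitions and a lemma on local sections. Section \ref{sec:sweep} contains the criterion that produces all our maps, and Section \ref{sec:b1} derives Theorem \ref{teo:b1} from it. The branched surface is built in Section \ref{sec:branched} and used in Section \ref{sec:main} to prove Theorem \ref{teo:main}. Section \ref{sec:surfaces} deals with surfaces. A technical lemma about maps to the sphere is proved in the appendix.

\section{Some background definitions and results}\label{sec:background}

\subsection{Topologically Anosov maps}
Let $f\colon X\to X$ be a continuous surjection. A \emph{$\delta$--pseudo-orbit} is a sequence $(x_i)_{i\in\Z}$ with $d(f(x_i),x_{i+1})\le\delta$ for all $i$. When $\delta=0$ we call it an \emph{orbit}. The map $f$ is:
\begin{itemize}
\item \emph{expansive} if there is $e>0$ such that any two orbits with $d(x_i,y_i)\le e$ for all $i$ coincide;
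\item said to have \emph{shadowing} if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$--pseudo-orbit $(x_i)$ is $\varepsilon$--shadowed by an orbit $(y_i)$, meaning that $d(x_i,y_i)\le\varepsilon$ for all $i$;
\item \emph{locally eventually onto} if every nonempty open set is mapped onto $X$ by some iterate.
\end{itemize}
By compactness and surjectivity, it makes no difference whether shadowing is stated for finite, one-sided or two-sided sequences. The three properties pass to iterates, and the last one implies mixing.

The \emph{natural extension} of $f$ is the shift on the space $\Omega(f)$ of orbits. It is mixing if and only if $f$ is. If $f$ is a TA--map, the shift is an expansive homeomorphism with shadowing \cite[Chapter 2]{AH}, that is, a Smale space \cite{ombach}. Unstable manifolds in $\Omega(f)$ always carry their intrinsic topology. In Section \ref{sec:surfaces} we use two standard facts about infinite mixing Smale spaces (see \cite{ruelle,RS,KP}):
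\begin{itemize}
\item[(F1)] Every stable manifold meets every nonempty open subset of every unstable manifold. Two points of a stable manifold have neighbourhoods in their unstable manifolds that are homeomorphic by stable holonomy.
\item[(F2)] The unstable manifolds carry locally finite measures that have no atoms, are positive on nonempty open sets and are preserved by stable holonomy.
\end{itemize}

\subsection{An example}
The map of the torus $(\R/\Z)^2$ given by
\[(x,y)\longmapsto\bigl(4x,\ x+\tfrac12\operatorname{dist}(y,\Z)\bigr)\]
expands the base and folds each fibre onto an arc of length $1/4$. The four arcs that land in a given fibre cover it, so the map is onto. The argument of Section \ref{sec:sweep} shows that it is a TA--map, and the reader may keep it in mind as a model.

\subsection{Local sections}
Let $\pi\colon X\to Y$ be a smooth map. We call a singular point \emph{tame} if, in local coordinates centred at it and at its image,
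\begin{equation}\label{eq:tame}
\pi(w,s,x_+,x_-)=\bigl(w,\ \varphi(w,s)+|x_+|^2-|x_-|^2\bigr).
\end{equation}
Here $\varphi$ is real valued, the groups of variables $x_+$ and $x_-$ are nonempty, and the groups $w$ and $s$ may be empty. Nondegenerate critical points of a function are tame unless they are local extrema. Indefinite folds of maps to a surface are tame, and so are cusps that are not adjacent to definite folds.

A \emph{family of sections} over $O\subseteq Y$ is a continuous map $k\colon O\times\Lambda\to X$ with $\pi(k(z,\lambda))=z$.

\begin{lemma}\label{lem:local}
Let $a$ be a regular or tame point of $\pi$. There is a family of sections $k\colon O\times\Lambda\to X$ over a neighbourhood $O$ of $\pi(a)$ whose image is an arbitrarily small neighbourhood of $a$, and such that:
\begin{itemize}
\item[(i)] $\Lambda$ is a finite disjoint union of Peano continua $\Lambda_j$;
\item[(ii)] each $\Lambda_j$ contains a point $\lambda_j$ such that $k(O\times\{\lambda_j\})$ consists of regular points;
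\item[(iii)] every regular point $k(z,\lambda)$ can be joined to some $k(z,\lambda_j)$ by a path of regular points in $\pi^{-1}(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
At a regular point use a product chart, with $\Lambda$ a closed ball. At a tame point let $\Lambda$ be the set of $(s,\xi,\eta,\rho)$ with $|s|\le\delta$, $|\xi|=|\eta|=1$ and $0\le\rho\le\delta$. For $z=(w,v)$ put $c=v-\varphi(w,s)$ and
\[k(z,\lambda)=\Bigl(w,\ s,\ \sqrt{\rho^2+\max(c,0)}\;\xi,\ \sqrt{\rho^2+\max(-c,0)}\;\eta\Bigr).\]
Every point near $a$ has this form, with $\rho=\min(|x_+|,|x_-|)$, and the points with $\rho>0$ are regular. Choose in each component of $\Lambda$ a point $\lambda_j$ with $\rho=\delta$. For (iii), first increase $\rho$ to $\delta$ and then move the other parameters.
\end{proof}

We shall use repeatedly that a Peano continuum is the image of a path that starts at any prescribed point. We shall also use that, for a closed manifold $\Phi$ of dimension $d\ge1$, there are Lipschitz surjections
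\begin{equation}\label{eq:lip}
\tau_0\colon\Phi\to Q,\qquad c\colon Q\to\Phi,
\end{equation}
with $c(0)$ any prescribed point. The first is obtained from a chart and the second from an exponential map.

\section{Sweeping out a space by lifts}\label{sec:sweep}

\begin{proposition}\label{prop:sweep}
Let $g\colon K\to K$ be a locally eventually onto TA--map of a space with more than one point, and let $M$ be a compact metric space. Suppose that there are continuous maps
\[p\colon M\to K,\qquad\tau\colon M\to Q,\qquad h\colon K\times Q\to M\]
with the following properties:
\begin{itemize}
\item[(S1)] $h$ is onto and $p(h(x,t))=g(x)$;
\item[(S2)] $t\mapsto\tau(h(x,t))$ is Lipschitz, with a constant $L$ independent of $x$;
\item[(S3)] the image of $(p,\tau)$ contains $V_0\times Q$ for some nonempty open set $V_0\subseteq K$.
\end{itemize}
Then $M$ admits a mixing TA--map, whose natural extension is conjugate to that of an iterate of $g$.
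\end{proposition}

\begin{proof}
Fix a positive integer $\ell\ge2L$ and divide $Q$ into the $\ell^d$ cubes $c_j+Q/\ell$. Since $g$ is locally eventually onto, $K$ has no isolated points. So there are nonempty open sets $V_j\subseteq V_0$, $1\le j\le \ell^d$, with disjoint closures. Choose a continuous map $b\colon K\to[0,1-1/\ell]^d$ equal to $c_j$ on $V_j$, and choose $m$ with $g^m(V_j)=K$ for all $j$. Put $G=g^{m+1}$ and
\[H(x,t)=h\bigl(g^m(x),\,b(x)+t/\ell\bigr),\qquad f(y)=H(p(y),\tau(y)).\]
Then $pf=Gp$. By (S2), the map $T=\tau\circ H$ is $\frac12$--Lipschitz in $t$.

\emph{Surjectivity.} Take a point $h(x,t)$ of $M$ and write $t=c_j+t'/\ell$ with $t'\in Q$. Pick $x'\in V_j$ with $g^m(x')=x$. By (S3) there is $y$ with $p(y)=x'$ and $\tau(y)=t'$, and then $f(y)=h(x,t)$.

\emph{Orbits.} Let $(x_i)$ be an orbit of $G$. The contraction principle, applied in $Q^\Z$ with the supremum metric, gives a unique sequence $(t_i)$ with $t_{i+1}=T(x_i,t_i)$. The points $y_{i+1}=H(x_i,t_i)$ satisfy $p(y_i)=x_i$ and $\tau(y_i)=t_i$, so they form an orbit of $f$. Conversely, any orbit of $f$ over $(x_i)$ must be this one. Thus $p$ induces a continuous bijection $\Omega(f)\to\Omega(G)$, which is a conjugacy. In particular $f$ is mixing. It is also expansive, because two sufficiently close orbits of $f$ have the same projection.

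\emph{Shadowing.} Let $(y_i')$ be a $\delta$--pseudo-orbit of $f$, and put $x_i'=p(y_i')$ and $t_i'=\tau(y_i')$. In what follows $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in $i$ and in the pseudo-orbit. The sequence $(x_i')$ is an $o(1)$--pseudo-orbit of $G$, so it is $o(1)$--shadowed by an orbit $(x_i)$. Let $(t_i)$ and $(y_i)$ be associated to $(x_i)$ as above. By uniform continuity,
\[|t_{i+1}-t_{i+1}'|\le|T(x_i,t_i)-T(x_i,t_i')|+o(1)\le\tfrac12|t_i-t_i'|+o(1).\]
Taking suprema gives $|t_i-t_i'|=o(1)$. Finally,
\[d(y_{i+1},y_{i+1}')\le d\bigl(H(x_i,t_i),H(x_i',t_i')\bigr)+\delta=o(1).\qedhere\]
\end{proof}

Note that (S2) imposes no condition on $h$ in regions where $\tau$ is constant. This is what allows us to use Peano curves near the singularities of $p$.

\section{Proof of Theorem \ref{teo:b1}}\label{sec:b1}

The circle admits expanding maps, so assume $n=\dim M\ge2$. Since $b_1(M)>0$, there is a closed connected two-sided hypersurface $S$ that does not separate $M$. Cutting along $S$ gives a connected cobordism from $S$ to itself. This cobordism has a Morse function without critical points of index $0$ or $n$ \cite[Theorem 8.1]{milnorh}. After gluing back we obtain a smooth map $p\colon M\to\R/\Z$ whose singular points are tame and which has $S=p^{-1}(0)$ as a regular fibre. Fix $y_0\in S$.

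Call a path $\gamma$ \emph{ascending} if $p(\gamma(s))=s$ modulo $1$. Such paths play here the role they have in Calabi's work on closed one-forms \cite{calabi}. Every ascending path extends to one that begins and ends at $y_0$. Indeed, one can follow a gradient line, parametrized by $p$, and leave any critical point that one meets along an ascending direction. This eventually leads to a product neighbourhood of $S$, in which the path can be steered to $y_0$ because $S$ is connected. The same applies backwards.

Identify $p^{-1}(O_0)$ with $O_0\times S$ for a small interval $O_0$ around $0$, and let $V$ be an open interval with $\overline V\subset O_0$. Take $\tau_0$ and $c$ as in \eqref{eq:lip} for $\Phi=S$. Put $\tau(s,y)=\chi_0(s)\tau_0(y)$, where $\chi_0$ is a bump function supported in $V$ and equal to $1$ on an open interval $V_0$, and extend $\tau$ by zero. Then (S3) holds.

Consider the following families of ascending paths, parametrized by $t\in Q$.
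\begin{itemize}
\item The family $(s,c(\chi(s)t))$, where $\chi$ is supported in $O_0$ and equals $1$ near $\overline V$. Its image contains a neighbourhood of $p^{-1}(\overline V)$.
\item For each $a\notin p^{-1}(\overline V)$, take $k$ from Lemma \ref{lem:local} with $O\cap\overline V=\emptyset$, and Peano curves $c_j\colon[0,1]\to\Lambda_j$. We use the families $k(s,c_j(\chi(s)t_1))$, where now $\chi$ is supported in $O$ and equals $1$ near $p(a)$. Together their images contain a neighbourhood of $a$.
\end{itemize}
Finitely many of these families cover $M$. Each of them is independent of $t$ near the ends of its interval. It can therefore be extended, by paths independent of $t$, so that it begins and ends at $y_0$.

Concatenating them gives a surjection $k\colon[0,m]\times Q\to M$ with $p(k(s,t))=s$ modulo $1$ and $k(0,t)=k(m,t)=y_0$. Here $m$ is an integer, and by repeating a family we may assume $m\ge2$. Over $V$ the map $k$ is uniformly Lipschitz in $t$, and elsewhere $\tau$ vanishes. Hence $g(x)=mx$ and $h(x,t)=k(mx,t)$, $0\le x\le 1$, satisfy (S1) and (S2). Proposition \ref{prop:sweep} completes the proof. \qed

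\section{A simply connected branched surface}\label{sec:branched}

\subsection{A rational map}
We start from the following Belyi map, which belongs to a family described in \cite{belyi}:
\[B(z)=\frac{z^5(2z^2-7z+7)}{7z^2-7z+2},\qquad B(z)-1=\frac{(z-1)^5(2z^2+3z+2)}{7z^2-7z+2}.\]
It has degree $7$. Each point of $P=\{0,1,\infty\}$ has one preimage of multiplicity $5$ and two simple ones. By the Riemann--Hurwitz formula there are no other critical points.

Let $\mu$ be a M\"obius transformation that sends each $q\in P$ to a simple $B$--preimage of $q$, and put $R=B\circ\mu$. Then $R$ fixes each $q\in P$ with local degree $1$. The other preimages of $q$ are a simple point and a critical point of local degree $5$, and neither of them lies in $P$. Consequently all iterates of $R$ have their critical values in $P$, and all their local degrees are $1$ or $5$.

We use the following classical fact \cite[\S\S14, 16, 19]{milnorc}. If all critical points of a rational map are strictly preperiodic, then it is locally eventually onto on $\Sp^2$. Moreover, it multiplies the length of every path by at least some constant $\lambda>1$, for a conformal metric with finitely many cone points (the orbifold metric). Lengths in $\Sp^2$ will refer to this metric.

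Choose disjoint smooth closed discs $D_q$ around the points $q\in P$, and let $D$ be their union. The components of $R^{-m}(D)$ are disjoint closed discs whose diameters tend to zero as $m\to\infty$. For $m$ large, the iterate $F=R^m$ has these properties:
\begin{itemize}
\item[(R1)] $F$ multiplies lengths by at least $2$.
\item[(R2)] The interior of each $D_q$ contains a smooth Jordan curve $J_q$ that surrounds $q$ and is disjoint from $F^{-1}(D)$.
\item[(R3)] $F(\Sp^2\setminus D)=\Sp^2$. Moreover, for each $q$, the set $\Sp^2\setminus D$ contains components of $F^{-1}(D_q)$ of degree $1$ and of degree $5$.
\end{itemize}
For (R2), push a circle around $q$ off the small disjoint discs that it meets. For (R3), observe that a fixed open disc with closure in $\Sp^2\setminus D$ is mapped onto $\Sp^2$ by $R^{m-1}$, and that $R^{m-1}$ is unramified over the two $R$--preimages of $q$ that lie outside $P$.

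\subsection{Resolving the critical points}
Choose smooth coordinates in which $D_q=\{|z|\le8\}$, $q=0$ and $J_q=\{|z|=2\}$. Let $\Sigma_q$ be another copy of this disc, mapped onto $D_q$ by the branched covering
\[r\theta\longmapsto r\theta^5\qquad(0\le r\le8,\ |\theta|=1).\]
Define $K$ as the union of $\Sp^2$ and the three discs $\Sigma_q$, where $r\theta\in\Sigma_q$ is identified with $r\theta^5\in D_q$ whenever $r\ge2$. Thus $K$ is a sphere with three discs attached along the curves $J_q$ by maps of degree $5$.

We write $[w]$ for the class of $w\in\Sigma_q$, $\kappa\colon K\to\Sp^2$ for the projection, and $J\subset K$ for the union of the curves $J_q$. The complement of $J$ is a surface. Its components are an outer region, over which $\kappa$ is one-to-one, and six open discs. We give $K$ the length metric $d$ in which the length of a path is that of its projection.

Call the components of $(F\kappa)^{-1}(D)$ \emph{tiles}. By (R2) they are closed discs disjoint from $J$. Each tile is mapped onto some $D_q$ by a covering branched at most over $q$. The degree of this covering is $1$ or $5$, because $F$ is unramified at the points of $P$, which are the only places where $\kappa$ adds ramification.

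For each tile $\Delta$ of degree $5$ choose a homeomorphism $g_\Delta\colon\Delta\to\Sigma_q$ that lifts $F\kappa$. Define $g\colon K\to K$ by
\[g(x)=\begin{cases}[g_\Delta(x)]&\text{if $x$ lies in a tile $\Delta$ of degree $5$,}\\ F(\kappa(x))\in\Sp^2&\text{otherwise.}\end{cases}\]
The two formulas agree on $\partial\Delta$, so $g$ is continuous, and $\kappa g=F\kappa$. The critical points of $F\kappa$ are the centres of the tiles of degree $5$. Therefore $g$ is locally injective on $K\setminus J$. Near $J$, the point $g(x)$ depends only on $\kappa(x)$.

The next lemma verifies a form of Wieler's axioms \cite{wieler}.

\begin{lemma}\label{lem:wieler}
There is $\beta>0$ with the following properties.
\begin{itemize}
\item[(i)] If $d(g(x),y)<\beta$, there is $x'$ with $d(x,x')\le\frac12d(g(x),y)$ and $g^2(x')=g(y)$.
\item[(ii)] If $d(x,y)<\beta$ and $g^2(x)=g^2(y)$, then $g(x)=g(y)$.
\end{itemize}
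\end{lemma}

\begin{proof}
(i) Take $\beta$ so small that the $\beta$--neighbourhood $W$ of $J$ meets no tile. Let $\gamma$ be a shortest path from $g(x)$ to $y$.

Suppose first that $\gamma$ lies in one of the six open discs. Then $x$ belongs to a tile, part of which is mapped homeomorphically onto that disc by $g$. Lift $\gamma$ to a path from $x$ to a point $x'$, so that $g(x')=y$.

In the remaining cases, lift $\kappa\gamma$ through $F\kappa$ to a path from $x$ to a point $x'$. This is possible because $F$ and $\kappa$ both have the path lifting property. Then $\kappa(g(x'))=\kappa(y)$. If $\gamma$ lies in the outer region, it follows that $g(x')=y$. If $\gamma$ meets $J$, then both $y$ and $g(x')$ lie in $W$, so they have the same image under $g$.

In every case (R1) gives the bound on $d(x,x')$.

(ii) By compactness it is enough to prove the implication near each point $x_0$ and then reduce $\beta$. If $g(x_0)\notin J$, then $g$ is injective near $g(x_0)$ and we are done. If $g(x_0)\in J$, then $x_0$ lies in a tile and is not its centre, so $F\kappa$ is injective near $x_0$. Also $F$ has no critical point on $J$. Hence $\kappa g^2=F^2\kappa$ is injective near $x_0$.
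\end{proof}

\begin{proposition}\label{prop:g}
The map $g$ is a locally eventually onto TA--map.
\end{proposition}

\begin{proof}
Let $V\subseteq K$ be open and nonempty. Some $g^j(V)$ projects onto $\Sp^2$, so it contains $\Sp^2\setminus D$. By (R3), $g^{j+1}(V)=K$.

\emph{Expansiveness.} Let $(x_i)$ and $(y_i)$ be orbits with $d(x_i,y_i)\le\beta/2$ for all $i$. Put
\[a_i=\min\{d(x_i,y):g(y)=g(y_i)\}\le\beta/2.\]
Apply Lemma \ref{lem:wieler}.(i) to $x_i$ and a point that realizes $a_{i+1}$. We obtain $x'$ with $d(x_i,x')\le a_{i+1}/2$ and $g^2(x')=g^2(y_i)$. Since $d(x',y_i)<\beta$, part (ii) gives $g(x')=g(y_i)$. Thus $a_i\le a_{i+1}/2$ for all $i$, and so every $a_i$ vanishes. This means that $x_{i+1}=y_{i+1}$ for all $i$.

\emph{Shadowing.} Let $(x_i)$ be a $\delta$--pseudo-orbit with $\delta<\beta/2$, and fix $j$. Put $y_j=x_j$. Working backwards with Lemma \ref{lem:wieler}.(i), we find points $y_i$, $i<j$, with
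\[d(x_i,y_i)\le\tfrac12\bigl(\delta+d(x_{i+1},y_{i+1})\bigr)\le\delta,\qquad g^2(y_i)=g(y_{i+1}).\]
The points $z_{i+1}=g(y_i)$ satisfy $g(z_i)=z_{i+1}$. Moreover $d(z_{i+1},x_{i+1})\le d(g(y_i),g(x_i))+\delta$, which is uniformly small with $\delta$. Now let $j\to\infty$ and pass to a limit.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:main}

We shall verify the hypotheses of Proposition \ref{prop:sweep} for the map $g\colon K\to K$ just constructed, with $Q=[0,1]^{n-2}$. The manifold $N$ enters only through the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:neck}
The manifold $M_0=N\,\#\,(\Sp^2\times\Sp^{n-2})$ admits a smooth map $\pi\colon M_0\to\Sp^2$ such that:
\begin{itemize}
\item[(i)] all singular points of $\pi$ are tame;
\item[(ii)] the regular points in each fibre form a connected set;
\item[(iii)] $M_0$ contains a tube $\Sp^2\times B_0$, with $B_0$ an $(n-2)$--ball, on which $\pi$ is the projection.
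\end{itemize}
\end{lemma}

We take $B_0$ to be the ball of radius $2$ in $\R^{n-2}=\C\times\R^{n-4}$, and write $\sigma(z)=(z,0)$ for the central section of the tube.

\subsection{Three surgeries}
For each $q\in P$, use the coordinate on $D_q$ to define an embedding
\begin{equation}\label{eq:tube}
\begin{aligned}
\Sp^1\times[1,7]\times\{b\in\R^{n-2}:|b|\le2\}&\longrightarrow\Sp^2\times B_0,\\
(\theta,r,b)&\longmapsto\bigl(r\theta^5,\ (\theta,0)+b/10\bigr).
\end{aligned}
\end{equation}
Its image misses $\sigma(\Sp^2)$. Put $u=(r-3,b)\in\R^{n-1}$. The inequality $2|u|\le r$ defines a solid ellipsoid with a focus at $u=0$. Equivalently, this ellipsoid is given by
\[2\le r\le6,\qquad|b|\le\varrho(r):=\sqrt{\tfrac34(r-2)(6-r)}.\]
Let $E_q\subset M_0$ be the product of $\Sp^1$ with the ellipsoid. It meets each fibre of $\pi$ in five balls, five points, or not at all.

We perform surgery on the circle $u=0$. Explicitly, the map
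\[(\theta,u)\longmapsto(w,\xi)=\bigl(2|u|\theta,\ u/|u|\bigr)\]
identifies $E_q\setminus\{u=0\}$ with a subset of $\C\times\Sp^{n-2}$, and we add to it the sphere $\{0\}\times\Sp^{n-2}$. This replaces $E_q$ with
\[\widehat E_q=\{(w,\xi)\in\C\times\Sp^{n-2}: w=0\ \text{ or }\ \xi_1\ge2-6/|w|\}.\]
Let $M$ be the manifold that results from the three surgeries. It is the union of the sets $\widehat E_q$ and of
\[M_1=M_0\setminus\bigcup_q\operatorname{int}E_q.\]

The three circles are null-homotopic and $n\ge4$, so they are isotopic to a trivial link in a ball. Each has two classes of framings. We can pass from one to the other by letting $\theta$ rotate the first two coordinates of $b$ in \eqref{eq:tube}, and this affects nothing else in the argument. With the untwisted framings,
\[M\cong M_0\,\#\,3(\Sp^2\times\Sp^{n-2})=N\,\#\,4(\Sp^2\times\Sp^{n-2}).\]

Define $p\colon M\to K$ by $p=\pi$ on $M_1$, with values in $\Sp^2\subset K$, and by $p(w,\xi)=[w]$ on $\widehat E_q$, where $w$ is regarded as a point of $\Sigma_q$. On $\partial E_q$ we have $|w|=r\ge2$, so $[w]=r\theta^5$. The two definitions therefore agree, and $p$ is continuous.

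\subsection{Sections over the attached discs}
Let $\alpha(r)$ be the straight angle for $0\le r\le2$, and let $\alpha(r)=\arccos(2-6/r)$ for $2\le r\le6$. For $w=r\theta\in\Sigma_q$ and $v$ in the closed unit ball of $\R^{n-2}$ put
\[\Psi_q(w,v)=\begin{cases}\Bigl(w,\ \bigl(\cos(\alpha(r)|v|),\ \sin(\alpha(r)|v|)\,\tfrac{v}{|v|}\bigr)\Bigr)\in\widehat E_q&\text{if }r\le6,\\[6pt] \Bigl(r\theta^5,\ \bigl(\tfrac{8-r}{2}\,\theta,\,0\bigr)\Bigr)\in\Sp^2\times B_0&\text{if }r\ge6.\end{cases}\]
Since $\alpha(6)=0$, at $r=6$ both formulas give the point with coordinates $(\theta,6,0)$ in \eqref{eq:tube}. So $\Psi_q$ is continuous. Its image contains $\widehat E_q$, and
\begin{equation}\label{eq:psi}
p(\Psi_q(w,v))=[w],\qquad\Psi_q(w,v)=\sigma([w])\ \text{ for }w\in\partial\Sigma_q.
\end{equation}

\subsection{Sections over the sphere}
Choose an open disc $O_0\subset\Sp^2\setminus D$ of regular values of $\pi$, and an open disc $V$ with $\overline V\subset O_0$. Trivialize $\pi^{-1}(O_0)=O_0\times\Phi$ so that $\sigma$ is a constant section. The fibre $\Phi$ is closed and connected. Take $\tau_0$ and $c$ as in \eqref{eq:lip}, with $c(0)$ the value of $\sigma$. Put $\tau(z,y)=\chi_0(z)\tau_0(y)$, where $\chi_0$ is supported in $V$ and equals $1$ on a nonempty open set $V_0$, and extend $\tau$ by zero to $M$. Then (S3) holds.

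\begin{lemma}\label{lem:sphere}
There is a surjective family of sections $k\colon\Sp^2\times Q\to M_1$ of $\pi$ such that $k(\cdot,0)=\sigma$ and $\tau(k(z,t))$ is Lipschitz in $t$, uniformly in $z$.
\end{lemma}

\begin{proof}
There is a Lipschitz map from $Q$ onto any finite wedge of cubes joined at the origin, and we may require it to send $0$ to $0$. It is therefore enough to cover $M_1$ by finitely many families with the last two properties. By compactness, it suffices to cover a neighbourhood in $M_1$ of each point $a$.

If $\pi(a)\in\overline V$, use the family $(z,c(\chi(z)t))$, where $\chi$ is supported in $O_0$ and equals $1$ near $\overline V$. Extend it by $\sigma$ outside $O_0$.

Now let $z_0=\pi(a)\notin\overline V$. Denote by $G$ the open set of regular points of $\pi$ that lie outside the sets $E_q$. Each fibre of $G$ is obtained from a connected manifold of dimension $n-2\ge2$ by removing at most five balls or points, so it is connected.

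We claim that a neighbourhood of $a$ in $M_1$ is covered by finitely many families of sections $k'\colon O\times\Lambda\to M_1$, where $O$ is a neighbourhood of $z_0$, $\Lambda$ is a Peano continuum, and some section $k'(\cdot,\lambda_0)$ takes values in $G$. If $a$ lies in no $E_q$, this is Lemma \ref{lem:local}. If $a\in\partial E_q$, use the coordinates \eqref{eq:tube} near $a$ and the family
\[\bigl(r\theta^5;\ \eta,s\bigr)\longmapsto\bigl(\theta,\ r,\ (\varrho(r)+s)\eta\bigr),\qquad(\eta,s)\in\Sp^{n-3}\times[0,\tfrac14].\]
Here $\theta$ is a local branch of the fifth root, and $\varrho$ is extended by zero outside $[2,6]$. The sections with $s=1/4$ lie in $G$. This proves the claim.

It remains to extend such a family to $\Sp^2$. Join $\sigma(z_0)$ to $k'(z_0,\lambda_0)$ by a smooth arc in the fibre of $G$. The arc has a neighbourhood in $G$ on which $\pi$ is a trivial bundle with a ball as fibre. Hence, after shrinking $O$, the sections $\sigma|_O$ and $k'(\cdot,\lambda_0)$ are homotopic through sections. We may also assume $O\cap\overline V=\emptyset$.

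Following this homotopy and then a Peano curve in $\Lambda$, we obtain a family $k''\colon O\times[0,1]\to M_1$ that begins with $\sigma$ and contains all the sections of $k'$. Let $\chi$ be supported in $O$ and equal to $1$ near $z_0$. The family $k''(z,\chi(z)t_1)$ extends by $\sigma$ to all of $\Sp^2$. Near $z_0$ it has the same image as $k''$, and its composition with $\tau$ does not depend on $t$.
\end{proof}

\subsection{End of the proof}
By (R3), the open map $F$ sends the complement in $\Sp^2$ of the tiles of degree $5$ onto $\Sp^2$. Hence it sends some compact subset $C$ of that complement onto $\Sp^2$. Let $\omega\colon K\to[0,1]$ be continuous, equal to $1$ on $C$ and to $0$ on all tiles of degree $5$. Let $v$ be a continuous map of $Q$ onto the closed unit ball. Define
\[h(x,t)=\begin{cases}\Psi_q(g_\Delta(x),v(t))&\text{if $x$ lies in a tile $\Delta$ of degree $5$ over $D_q$,}\\ k(g(x),\omega(x)t)&\text{otherwise.}\end{cases}\]
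By \eqref{eq:psi}, both formulas give $\sigma(g(x))$ on $\partial\Delta$. So $h$ is continuous, and $p(h(x,t))=g(x)$. The image of $h$ contains $M_1$, thanks to $C$. It contains each $\widehat E_q$, because there is a tile of degree $5$ over each $D_q$. Thus (S1) holds.

Condition (S2) follows from Lemma \ref{lem:sphere}, since $\tau$ vanishes on the images of the maps $\Psi_q$. Propositions \ref{prop:sweep} and \ref{prop:g} now give the theorem. \qed

\section{Surfaces}\label{sec:surfaces}

We finally prove Theorem \ref{teo:surfaces}. A closed surface with $\chi\le0$ has positive first Betti number, so one implication follows from Theorem \ref{teo:b1}. For the other, let $f$ be a mixing TA--map of a closed surface $M$. We show first that its unstable manifolds really are manifolds, and then that $\chi(M)\le0$.

\subsection{Local retractions}
Fix an expansiveness constant $e$ smaller than the diameter of $M$, and put $\varepsilon=e/4$. Choose $\delta<\varepsilon$ such that $\delta$--pseudo-orbits are $\varepsilon$--shadowed. Say that $y$ and $y'$ are \emph{companions} if $d(f^i(y),f^i(y'))\le\varepsilon$ for all $i\ge0$.

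Let $\hat x=(x_i)$ be an orbit and let $d(y,x_0)<\delta$. The sequence
\[\ldots,x_{-2},x_{-1},y,f(y),f^2(y),\ldots\]
is $\varepsilon$--shadowed by a unique orbit, whose entry at time $0$ we denote by $r_{\hat x}(y)$. By uniqueness and compactness, this point depends continuously on $(\hat x,y)$. It is a companion of $y$. By expansiveness, $r_{\hat x}$ takes the same value on any two companions in its domain.

It follows that, near $x_0$, the map $r_{\hat x}$ is a retraction onto its set of fixed points $U_{\hat x}$. Projection to time $0$ identifies a neighbourhood of $\hat x$ in its unstable manifold with a neighbourhood of $x_0$ in $U_{\hat x}$. We always work inside this neighbourhood.

If $\hat y$ is any orbit with $y_0$ close to $x_0$, the properties of companions give
\begin{equation}\label{eq:rr}
r_{\hat x}\circ r_{\hat y}=r_{\hat x},\qquad r_{\hat y}\circ r_{\hat x}=r_{\hat y}
\end{equation}
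on a neighbourhood of $x_0$ that does not depend on $\hat y$. So $r_{\hat x}$ and $r_{\hat y}$ induce mutually inverse local homeomorphisms between $U_{\hat y}$ and $U_{\hat x}$. In $\Omega(f)$ these are stable holonomies.

\begin{lemma}\label{lem:manifold}
There is $j\in\{0,1,2\}$ such that all unstable manifolds of $\Omega(f)$ are topological $j$--manifolds.
\end{lemma}

\begin{proof}
By (F1) it is enough to find one nonempty open subset of one unstable manifold that is a manifold. We may therefore assume that every $U_{\hat x}$ has empty interior in $M$ near $x_0$.

Write $r=r_{\hat x}$ and let $D$ be a small closed disc around $x_0$. The set $r(D)$ is a Peano continuum and a neighbourhood of $x_0$ in $U_{\hat x}$. It contains no simple closed curve. Indeed, such a curve would bound a small disc and be fixed pointwise by $r$, and then the image of $r$ would contain that disc. Thus $r(D)$ is a dendrite.

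We claim that $x_0$ is not the centre of a triod $Y\subset U_{\hat x}$. Suppose that it is, and take $Y$ very small. The three legs of $Y$, with the centre removed, lie in different components $A_1,A_2,A_3$ of $r(D)\setminus\{x_0\}$. The sets $O_i=r^{-1}(A_i)\cap\operatorname{int}D$ are open and disjoint. The set $S=r^{-1}(x_0)$ separates every small disc around $x_0$, so it has infinitely many points in every neighbourhood of $x_0$.

Let $\hat y$ be an orbit with $y_0\in S$ close to $x_0$. By \eqref{eq:rr}, $r_{\hat y}(Y)$ is a triod with centre $y_0$ whose $i$th leg, without the centre, lies in $O_i$. Choose a convergent sequence of such orbits with distinct points $y_0$. The tips of the $i$th legs converge to a point of $O_i$, so eventually they all lie in one component $O_i'$ of $O_i$. We obtain three points of $S$, each accessible from each of the three disjoint domains $O_1',O_2',O_3'$. This embeds the graph $K_{3,3}$ in $D$, which is impossible.

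The claim holds for every orbit, so $r(D)$ has no branch points. It is therefore a point or an arc, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{teo:surfaces}}
Suppose that $\chi(M)>0$, and let $j$ be as in Lemma \ref{lem:manifold}.

If $j=0$, then $r_{\hat x}$ is constant near $x_0$. All points near $x_0$ are then companions of $x_0$, which contradicts mixing.

If $j=2$, invariance of domain shows that $r_{\hat x}$ is the identity near $x_0$. Hence companions that are sufficiently close coincide, and $f$ is positively expansive. This contradicts Theorem \ref{teo:B}, since infranilmanifolds have zero Euler characteristic.

If $j=1$, then $U_{\hat x}$ is an open arc near $x_0$. Orient it, and let $\phi_{\hat x}(y)$ be the signed measure, in the sense of (F2), of the subarc from $x_0$ to $r_{\hat x}(y)$. This is a continuous function near $x_0$, and it has no local extremum at $x_0$. Let $\hat y$ be an orbit with $y_0$ close to $x_0$. By \eqref{eq:rr} and the invariance of the measures,
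\[\phi_{\hat x}=\pm\phi_{\hat y}+\text{constant}\qquad\text{near }y_0.\]
The germs of the functions $\pm\phi_{\hat x}+\text{constant}$ therefore form a covering space of $M$. On the universal cover of $M$ they can be continued to a global continuous function without local extrema. But that cover is $\Sp^2$, which is compact. This contradiction completes the proof. \qed

\appendix
\section{Proof of Lemma \ref{lem:neck}}

Saeki \cite{saeki} proved that every continuous map from a closed manifold of dimension greater than two to $\Sp^2$ is homotopic to a stable smooth map without definite folds. Let $\pi_N\colon N\to\Sp^2$ be such a map. Its singular points are folds and cusps, all of them tame, and they form a one-dimensional submanifold. So the set $N'$ of regular points is connected. By a \emph{piece} we mean a component of $N'\cap\pi_N^{-1}(z)$ for some $z$. The plan is to attach every piece to the corresponding fibre of $\Sp^2\times\Sp^{n-2}$, using a single connected sum.

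\smallskip
\emph{Step 1: there are finitely many disjoint closed discs in $N'$, transverse to the fibres, such that every piece meets one of them.}

By Lemma \ref{lem:local} and compactness, some compact subset of $N'$ meets every piece. Hence there are finitely many product charts $O_i\times B_i\subset N'$, with $B_i$ a ball, and compact sets $C_i\subset O_i$, such that every piece contains a slice $\{z\}\times B_i$ with $z\in C_i$.

Cover each $C_i$ by closed discs of radius $\delta$ contained in $O_i$. We can do this so that each disc meets at most $\nu$ of the others, counting all values of $i$, with $\nu$ independent of $\delta$. Fix $\nu+1$ points in each $B_i$. They give $\nu+1$ candidate lifts of each disc, whose mutual distances are bounded below independently of $\delta$.

Now lift the discs one at a time. The diameters of the lifts tend to zero with $\delta$. So, for $\delta$ small, an earlier lift meets at most one candidate of the current disc. At most $\nu$ candidates are excluded in this way, and a disjoint choice is always possible.

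\smallskip
\emph{Step 2: these discs lie in a single embedded disc of $N'$ that is transverse to the fibres.}

Order the discs and join consecutive ones by disjoint arcs in $N'$. The arcs should meet the discs only at their ends, where they prolong radii. By general position we may assume that they are nowhere tangent to the fibres.

Along each arc choose a vector field whose projection to $\Sp^2$ is independent of the projected tangent vector. The admissible vectors at each point form two opposite convex sets, so the field can be chosen tangent to the boundaries of the discs at both ends. It spans a thin band transverse to the fibres. The union of the discs and the bands, slightly enlarged, is the required disc.

Parametrize this disc by $A=\{x\in\R^2:|x|\le2\}$, so that the discs of Step 1 lie in $\{|x|<1\}$. Then $\pi_N$ restricts to an immersion $\iota\colon A\to\Sp^2$.

\smallskip
\emph{Step 3: the connected sum.}

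Let $B=\{b\in\R^{n-2}:|b|\le2\}$. A tubular neighbourhood along the fibres gives an embedding $e_1\colon A\times B\to N'$ with $\pi_N(e_1(x,b))=\iota(x)$. For small $\epsilon>0$, the formula
\[e_2(x,b)=\bigl(\iota(x),\ (x,0)+\epsilon b\bigr)\in\Sp^2\times\R^{n-2}\subset\Sp^2\times\Sp^{n-2}\]
also defines an embedding, because $\iota$ is locally injective. Its image misses a tube $\Sp^2\times B_0$.

Remove the balls $e_i(\{|x|^2+|b|^2\le1\})$ from the two manifolds and insert the neck
\[\{(x,b,s)\in A\times B\times\R:\ s^2=|x|^2+|b|^2-1\}.\]
Its part $s>0$ is glued by $e_1(x,b)$ and its part $s<0$ by $e_2(x,b)$. The result is $M_0$. The map $\pi_N$, the projection of $\Sp^2\times\Sp^{n-2}$ and the map $\iota(x)$ on the neck fit together into a smooth map $\pi\colon M_0\to\Sp^2$, which satisfies (iii).

The only new singular points are those with $b=0$ and $s=0$. Near them $|x|^2-1=s^2-|b|^2$, so they are tame. This gives (i).

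Finally, consider the regular part of the fibre over $z$. It is obtained from the pieces over $z$ and the sphere $\{z\}\times\Sp^{n-2}$ as follows. First, finitely many disjoint balls and points are removed. This disconnects none of these manifolds, since they have dimension at least two. Then, for each $x$ with $\iota(x)=z$ and $|x|<1$, the piece through $e_1(x,0)$ is joined to the sphere along a copy of $\Sp^{n-3}$ that consists of regular points. By Step 1 every piece is joined to the sphere in this way, which proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{AY} J. C. Alexander and J. A. Yorke, \emph{Fat baker's transformations}, Ergodic Theory Dynam. Systems 4 (1984), 1--23.

\bibitem{belyi} J. Anderson, I. Bouw, O. Ejder, N. Girgin, V. Karemaker and M. Manes, \emph{Dynamical Belyi maps}, in Women in Numbers Europe II, Springer, 2018, 57--82.

\bibitem{AH} N. Aoki and K. Hiraide, \emph{Topological theory of dynamical systems}, North-Holland, 1994.

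\bibitem{calabi} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 101--117.

\bibitem{FJ} F. T. Farrell and L. E. Jones, \emph{New attractors in hyperbolic dynamics}, J. Differential Geom. 15 (1980), 107--133.

\bibitem{gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem{HRS} L. Hern\'andez-Corbato, F. R. Ruiz del Portal and J. J. S\'anchez-Gabites, \emph{Infinite series in cohomology: attractors and Conley index}, arXiv:1802.02521.

\bibitem{hir88} K. Hiraide, \emph{Expansive homeomorphisms with the pseudo-orbit tracing property on compact surfaces}, J. Math. Soc. Japan 40 (1988), 123--137.

\bibitem{hir90} K. Hiraide, \emph{Positively expansive open maps of Peano spaces}, Topology Appl. 37 (1990), 213--220.

\bibitem{KP} D. B. Killough and I. F. Putnam, \emph{Bowen measure from heteroclinic points}, arXiv:1104.1156.

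\bibitem{LM} M. Lyubich and Y. Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. 47 (1997), 17--94.

\bibitem{milnorh} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{milnorc} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{nek} V. Nekrashevych, \emph{Locally connected Smale spaces, pinched spectrum, and infra-nilmanifolds}, arXiv:1210.7383.

\bibitem{ombach} J. Ombach, \emph{Equivalent conditions for hyperbolic coordinates}, Topology Appl. 23 (1986), 87--90.

\bibitem{ruelle} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem{RS} D. Ruelle and D. Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology 14 (1975), 319--327.

\bibitem{saeki} O. Saeki, \emph{Elimination of definite fold}, Kyushu J. Math. 60 (2006), 363--382.

\bibitem{sakai} K. Sakai, \emph{Anosov maps on closed topological manifolds}, J. Math. Soc. Japan 39 (1987), 505--519.

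\bibitem{smale} S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967), 747--817.

\bibitem{tsujii} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity 14 (2001), 1011--1027.

\bibitem{wieler} S. Wieler, \emph{Smale spaces via inverse limits}, Ergodic Theory Dynam. Systems 34 (2014), 2066--2092.

\bibitem{williams} R. F. Williams, \emph{Expanding attractors}, Publ. Math. IH\'ES 43 (1974), 169--203.

\end{thebibliography}

\end{document}
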